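# Frobenius-Twisted Codes for Secure and Robust Distributed Matrix Multiplication over Every Finite Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce Frobenius-Twisted (FT) codes for Secure Distributed Matrix Multiplication (SDMM) and show that large fields are not needed to reach the asymptotically optimal number of worker nodes. Fix any finite field, for instance $\mathbb F_2$, and any $M$, and consider the product of a $K\times M$ and an $M\times L$ block matrix. As $K,L\to\infty$, linear schemes with $(1+o(1))KL$ workers that tolerate $T$ colluders and $S$ stragglers exist if and only if $T+S=o(KL)$. While perfectly secure against a constant fraction of the workers, FT codes approach the erasure capacity for random stragglers and the Gilbert–Varshamov bound for worst-case stragglers. The construction rests on the observation that the product of an algebraic geometry code from an optimal tower with its Frobenius twist is small for almost every twist, but nearly fills the space for one of the remaining twists.

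## I. Introduction

### A. Background and Motivation

A user who cannot afford a large matrix product can divide it among many machines, but some of them may be curious and others may never answer. In SDMM the user holds block matrices
$$A=[A_{k,m}]_{1\le k\le K,\ 1\le m\le M},\qquad B=[B_{m,\ell}]_{1\le m\le M,\ 1\le \ell\le L}$$
over a finite field $\mathbb F_q$. Each of $N$ worker nodes multiplies one coded block of $A$ by one coded block of $B$. No $T$ workers may learn anything about the inputs, and $AB$ must be recoverable when $S$ workers, the *stragglers*, fail to respond. This is the *grid partition*, and the case $M=1$ is the *outer product partition*.

The basic question is how small $N$ can be. Since $AB$ has $KL$ blocks, at least $KL$ workers are needed. For $T\ge2$, the codes that come closest to this bound use a field which grows with the number of workers. If the data lie in a small field, one usually passes to an extension, and every worker then performs a more expensive multiplication and returns a longer answer. Karpuk and Tajeddine [1] ask how small the field can be. They also propose algebraic geometry codes and probabilistic straggler models as directions for further study.

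We show that, for fixed $M$, the bound $KL$ is asymptotically attained over every field, in the whole range of $T$ and $S$ in which it is attainable over any field. All shares, worker computations and responses stay in $\mathbb F_q$.

### B. Related Work

Polynomial codes were introduced for stragglers in [2], and SDMM was formulated in [3]. For $M=1$ the best worker counts come from degree tables and their cyclic variants [4]–[7]. In particular, [7] determines the optimum among degree tables for $K=L=T$ to second order. For the grid partition, the Modular Polynomial (MP) and generalized GASP (GGASP) codes of [1] were followed by those of [8]. Starting from a bilinear algorithm with $R$ multiplications, the codes of [9] need $2R+2T-1$ responses.

General linear schemes were formalized in [10]. For $M=1$, the authors of [11] find the exact optimum for $T=1$ over every field. They also prove that a scheme with $T\ge2$ and *exactly* $T$ random masks per input requires $q>\max(K,L)$. Our codes avoid this obstruction by using a constant factor more masks, which costs neither workers nor communication.

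Algebraic geometry codes were applied to SDMM in [12], [13]. Soto [14] obtains, over all fields, a recovery threshold of about twice the tensor rank plus a genus term. Field descent [15], [16] reduces the cost of a small field to a constant factor. Reed–Muller codes give straggler tolerance, without security, over $\mathbb F_2$ [17]. To our knowledge, no earlier scheme over a fixed field has $N/KL$ arbitrarily close to one with $T$ proportional to $N$.

We borrow several ideas. Descending a multiplicative secret sharing scheme from a curve to a small field is due to Cascudo, Chen, Cramer and Xing [15]. Randriambololona [18] analyzed products of concatenated codes through Frobenius-twisted products, and this is the closest antecedent of our method. Random rank-one encodings appear in [19], [20], random concatenation meeting the Gilbert–Varshamov bound in [21], and list decoding of random linear codes from erasures in [22]. The passage from $M=1$ to general $M$ uses a theorem of Brockett and Dobkin [23].

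Two features are new here. We allow a few twists to be lost entirely to interference, and we encode the data in sums of twists of the code that supplies the masks.

### C. Outline and Summary of Main Contributions

1. Section II studies twisted products of algebraic geometry codes. Proposition II.4 shows that the products which will carry interference are small. Proposition II.5 shows that those which will carry data have nearly full entropy.
2. Section III defines FT codes, which compute a batch of outer products, and proves their security. Section IV proves their robustness.
3. Section V contains the main result, Theorem V.2. It implies that for fixed $q$ and $M$, and $K,L\to\infty$, the least possible number of workers satisfies
$$N_q(K,M,L,T,S)=(1+o(1))KL\iff T+S=o(KL).$$
If workers fail independently with probability $\rho$ and $T=o(KL)$, the optimum is $(1+o(1))KL/(1-\rho)$.
4. Sections VI and VII compare FT codes with other codes and discuss complexity. Section VIII lists open problems.

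### D. Notation

We write $[x:y]=\{x,\dots,y\}$, $\mathbb F=\mathbb F_q$ and $\theta=(1-1/q)^2$. The field $\mathbb K$ is an extension of $\mathbb F$ of degree $e$ and size $Q=q^e$. For $j\in\mathbb Z/e$, the *twist* $\xi^{[j]}=\xi^{q^j}$ is applied coordinatewise to vectors and codes, and $|j|\le e/2$ denotes the distance from $j$ to $0$.

The coordinatewise product is denoted by $\star$. For codes over $\mathbb K$, the space $U\star V$ is the $\mathbb K$-span of all $u\star v$. "Random" means uniform and independent.

There are at most $q^{r(K+L)}$ matrices in $\mathbb F^{K\times L}$ of rank at most $r$. For $\sigma\le1-1/q$ there are at most $q^{H_q(\sigma)N}$ vectors in $\mathbb F^N$ of weight at most $\sigma N$, where $H_q$ is the $q$-ary entropy function. For function fields we follow [24].

## II. Twisted Products of Algebraic Geometry Codes

Put $\mathbb T=\mathbb K\otimes_{\mathbb F}\mathbb K$. By Galois theory, the map
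$$\mathbb T\to\mathbb K^e,\qquad \xi\otimes\eta\mapsto(\xi\eta^{[j]})_{j\in\mathbb Z/e}\tag{1}$$
is an isomorphism of $\mathbb F$-algebras. Thus $e^2$ workers who multiply the coordinates of $\xi$ by those of $\eta$ compute all $e$ twisted products. Ordinary field descent keeps only $\xi\eta$. We will use almost all of them.

### A. Bilinear Maps with Random Inputs

Let $\Phi:U\times V\to\mathcal H$ be a bilinear map of finite $\mathbb F$-spaces. For random $u_t\in U$ and $v_t\in V$, define
$$\zeta_r(\Phi)=\Pr\Big[\sum_{t=1}^r\Phi(u_t,v_t)=0\Big].$$
For $\chi\in\mathcal H^*$, let $\operatorname{rk}(\chi\Phi)$ be the rank of the bilinear form $\chi\circ\Phi$. The following facts are standard.

**Lemma II.1.**

1. *We have $\zeta_r(\Phi)=\mathbb E_{\chi\in\mathcal H^*}\,q^{-r\operatorname{rk}(\chi\Phi)}$.*
2. *No value of $\Phi$ has probability greater than $\zeta_1(\Phi)$. Precomposing $\Phi$ with linear maps $U'\to U$ and $V'\to V$ does not decrease $\zeta_r$.*
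3. *If $\operatorname{rk}(\chi\Phi)>\dim\mathcal H$ for all $\chi\neq0$, then $\Phi$ is surjective.*

*Proof.* Let $\omega$ be a nontrivial additive character of $\mathbb F$. The mean of $\omega(\chi\Phi(u,v))$ is $q^{-\operatorname{rk}(\chi\Phi)}$, so Fourier inversion gives
$$\Pr\Big[\sum_{t=1}^r\Phi(u_t,v_t)=z\Big]=\mathbb E_\chi\,\omega(-\chi(z))\,q^{-r\operatorname{rk}(\chi\Phi)}.$$
Parts 1 and 2 follow, since precomposition cannot increase rank. In part 3, the term $\chi=0$ exceeds the sum of the absolute values of the other terms. ∎

### B. The Base Code

Fix an integer $J\ge1$ and an even integer $b\ge2$, and set
$$e=b^{J+1},\qquad w=\lceil3\log_2e\rceil,\qquad j_0=\frac e2-w,\qquad\lambda=q^{j_0},\qquad\delta=\frac{9(J+1)w}{b}.$$
The quantity $\delta$ will measure all our losses, and it tends to zero as $b\to\infty$. We always assume
$$\delta\ln q\le1/1600.\tag{2}$$
Then $e\ge b\ge9000(J+1)w$, and we will freely use the consequences
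$$\lambda\ge q^w\ge e^3,\qquad q^{w-1}\ge2e,\qquad e\ge3(J+1)^2,\qquad\delta\ge9w/e.$$

**Lemma II.2.** *For every integer $P\ge Q$ there is a function field $\mathcal F/\mathbb K$ with at least $P+1$ rational places and genus $g\le2qP/\sqrt Q$.*

This follows from the Garcia–Stichtenoth tower; see Appendix A. Fix such a field and distinct rational places $\mathfrak p_1,\dots,\mathfrak p_P,\mathfrak p_\infty$. Put
$$N=e^2P,\qquad d=\Big\lfloor\frac{P-1}{\lambda+1}\Big\rfloor,\qquad T_0=\Big\lceil\frac P{2\lambda}\Big\rceil.$$
Let $C\subseteq\mathbb K^P$ be the code obtained by evaluating $\mathcal L(d\mathfrak p_\infty)$ at $\mathfrak p_1,\dots,\mathfrak p_P$. Evaluation is injective, so we identify codewords with functions. Since $\lambda g\le P/e$ and $d+1\ge P/(\lambda+1)$, we have
$$d+1-2g\ge T_0,\qquad\lambda\dim C\ge\lambda(d+1-g)\ge(1-2/e)P.\tag{3}$$
The definitions also give
$$N/\sqrt Q\le T_0\le P/\lambda.\tag{4}$$

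**Proposition II.3.**

1. *Any $T_0$ coordinates of a random word of $C$ are independent and uniform.*
2. *If $|j|\le e/2-2w$, then $\dim_{\mathbb K}C\star C^{[j]}\le3P/e^3$.*
3. *For random $f_t,h_t\in C$,*
$$\Pr\Big[\sum_{t=1}^Qf_t\star h_t^{[j_0]}=0\Big]\le Q^{-(1-3/e)P}.$$

*Proof.* By (3), $d-T_0\ge2g-1$, so part 1 follows from the Riemann–Roch theorem.

For part 2 we may assume $0\le j\le e/2-2w$, because $C\star C^{[-j]}$ is a twist of $C\star C^{[j]}$. The products $fh^{q^j}$ lie in $\mathcal L((1+q^j)d\,\mathfrak p_\infty)$. This space has dimension at most $3q^jd\le3\lambda d/q^w\le3P/e^3$.

For part 3, let $\mathcal F^\lambda\supseteq\mathbb K$ be the subfield of $\lambda$-th powers. We first show that $\lambda$ of the $f_t$ are almost always linearly independent over $\mathcal F^\lambda$.

Let $\mathcal E\subseteq\mathcal F$ be an $\mathcal F^\lambda$-subspace of dimension less than $\lambda$. Functions whose pole orders at $\mathfrak p_\infty$ are pairwise incongruent modulo $\lambda$ are independent over $\mathcal F^\lambda$. Hence some residue class contains the pole order of no nonzero element of $\mathcal E$. Every integer in $[2g:d]$ is the pole order of a function in $C$, and by (3) at least
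$$\kappa=\lfloor T_0/\lambda\rfloor\ge P/(4\lambda^2)\ge1$$
of these integers lie in the missing class. The $\mathbb K$-span of the corresponding functions meets $\mathcal E$ only in zero. A random $f\in C$ therefore lies in $\mathcal E$ with probability at most $Q^{-\kappa}$.

If the $f_t$ span fewer than $\lambda$ dimensions over $\mathcal F^\lambda$, then some $\lambda-1$ of them span the rest. This has probability at most
$$Q^\lambda Q^{-\kappa(Q-\lambda)}\le Q^{-\kappa Q/2}\le Q^{-P}.$$

Otherwise, fix the $f_t$ and choose $\lambda$ independent ones. The function $\sum_tf_th_t^\lambda$ lies in $\mathcal L((\lambda+1)d\,\mathfrak p_\infty)$, and $(\lambda+1)d<P$, so its evaluation vector vanishes only if the function does. Given the other $h_t$, at most one choice of the $h_t$ at the $\lambda$ chosen indices makes it vanish. The conditional probability is thus at most $Q^{-\lambda\dim C}\le Q^{-(1-2/e)P}$. Adding the two bounds proves part 3. ∎

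Part 2 covers almost all twists because the curve has about $\sqrt Q$ rational places per unit of genus. With $Q^a$ places per unit of genus, for a fixed $a<1/2$, this degree estimate would fail on a constant fraction of the twists.

### C. Sums of Twists

Represent each element of $\mathbb Z/e$ by its $J+1$ digits in base $b$, the $i$-th digit being the coefficient of $b^{i-1}$.

**Definition II.1.** Let $X_0=Y_0=\{0\}$, and for $i\in[1:J]$ let
$$X_i=\{-ab^{i-1}:0\le a<b\},\qquad Y_i=\{y\in\mathbb Z/e:\text{the $i$-th digit of $y$ is }0\}.$$
For $i\in[0:J]$ define the $\mathbb K$-linear codes
$$U_i=\sum_{x\in X_i}C^{[x]},\qquad V_i=\sum_{y\in Y_i}C^{[y]}.$$
Finally, let $\Omega=[0:J]^2\setminus\{(1,1),\dots,(J,J)\}$.

All these codes contain $C$. The index $0$ is reserved for masks, and $\Omega$ lists the unwanted products.

**Example II.1.** For $J=1$ we have $-X_1=\{0,1,\dots,b-1\}$ and $Y_1=\{0,b,\dots,b^2-b\}$. These are the exponents of the polynomial code of [2], now placed in the Galois group. The set $Y_1-X_1$ contains all $b^2$ residues, whereas the three difference sets involving a mask together contain only $2b-1$.

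**Proposition II.4.** *Call $j\in\mathbb Z/e$ good if*
$$\sum_{(i,i')\in\Omega}\dim_{\mathbb K}U_i\star V_{i'}^{[j]}\le P/e.$$
*All but at most $8\delta e/9$ residues are good.*

*Proof.* Let $\Delta$ be the set of residues having a digit equal to $0$ or $1$, so that $|\Delta|\le2(J+1)e/b$. We claim that $Y_{i'}-X_i\subseteq\Delta$ for $(i,i')\in\Omega$. If $i'=0$, the last digit of each difference is $0$. If $i'\ge1$, then $i\ne i'$, and subtracting an element of $X_i$ changes digit $i'$ by at most a carry of $1$. This proves the claim.

We have
$$U_i\star V_{i'}^{[j]}=\sum_{x\in X_i,\ y\in Y_{i'}}\big(C\star C^{[j+y-x]}\big)^{[x]},$$
with at most $e$ summands. Suppose that $|j+a|\le e/2-2w$ for all $a\in\Delta$. Proposition II.3 then bounds the total dimension by $(J+1)^2e\cdot3P/e^3\le P/e$, so $j$ is good. At most $4w|\Delta|\le8\delta e/9$ residues violate this supposition. ∎

For $u,v\in\mathbb K^P$, write $u\otimes v=(u(p)\otimes v(p))_p\in\mathbb T^P$. The space $\mathbb T^P$ has dimension $N$ over $\mathbb F$. By (1) it splits into $e$ *components* isomorphic to $\mathbb K^P$, and component $j$ of $u\otimes v$ is $u\star v^{[j]}$. Put $r_0=e^2Q$.

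**Proposition II.5.** *For $i\in[1:J]$, the map $\Phi_i:U_i\times V_i\to\mathbb T^P$, $(u,v)\mapsto u\otimes v$, satisfies*
$$\zeta_{r_0}(\Phi_i)\le q^{-(1-\delta)N}.$$

*Proof.* Let $\Psi_j(u,v)=u\star v^{[j]}$ on $U_i\times V_i$. A random functional $\chi$ on $\mathbb T^P$ is a tuple of independent random functionals $\chi_j$ on the components, and $\chi\Phi_i=\sum_j\chi_j\Psi_j$.

Fix $j$. Every element of $\mathbb T$ is a sum of $e$ pure tensors. By (1), there are therefore $\xi_t,\eta_t\in\mathbb K$ such that $\sum_{t=1}^e\xi_t\eta_t^{[j']}$ equals $1$ for $j'=j$ and $0$ otherwise. Hence
$$\chi_j\Psi_j(u,v)=\sum_{t=1}^e\chi\Phi_i(\xi_tu,\eta_tv),$$
so $\operatorname{rk}(\chi_j\Psi_j)\le e\operatorname{rk}(\chi\Phi_i)$. Summing over $j$ and applying Lemma II.1 gives
$$\zeta_{r_0}(\Phi_i)\le\prod_j\mathbb E_{\chi_j}\,q^{-Q\operatorname{rk}(\chi_j\Psi_j)}=\prod_j\zeta_Q(\Psi_j).$$

Since $Y_i-X_i=\mathbb Z/e$, for each $j$ we can choose $x\in X_i$ and $y\in Y_i$ with $j+y-x=j_0$. For $f,h\in C$ we then have $\Psi_j(f^{[x]},h^{[y]})=(f\star h^{[j_0]})^{[x]}$. Lemma II.1 and Proposition II.3 give $\zeta_Q(\Psi_j)\le Q^{-(1-3/e)P}$. The product is at most $q^{-(1-3/e)N}$, and $3/e\le\delta$. ∎

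## III. Frobenius-Twisted Codes

### A. A General Linear Scheme

**Definition III.1.** In a *linear scheme over $\mathbb F$*, each worker receives two shares and returns their product. The first share is a fixed $\mathbb F$-linear combination of the blocks of $A$ and of random masks over $\mathbb F$. The second is formed in the same way from $B$ and an independent set of masks. The coefficients are public and do not depend on the block size.

The scheme is *$T$-secure* if the joint distribution of the shares of any $T$ workers does not depend on $(A,B)$. It is *decodable from* a set $W$ of workers if every block of $AB$ is a fixed linear combination of the responses from $W$. It is *robust against $S$ stragglers* if it is decodable from every set of at least $N-S$ workers. We write $N_q(K,M,L,T,S)$ for the least $N$ for which a $T$-secure scheme robust against $S$ stragglers exists.

We will measure our codes against two elementary bounds.

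**Proposition III.1.**

1. *If a $T$-secure scheme is decodable from $W$, then $|W|\ge KL+2T$.*
2. *If a scheme is robust against $S$ stragglers, then $S<\theta N/\big((1-q^{-K})(1-q^{-L})\big)$.*

*Proof.* Take $1\times1$ blocks. On any $T$ workers, the shares of $A=0$ can all vanish. By security the same holds for every $A$, and the masks achieving this can be chosen linearly in $A$. Do this for $A$ on $T$ workers of $W$ and for $B$ on $T$ others, using all of $W$ if $|W|<2T$. The remaining responses are bilinear forms in $(A,B)$ whose span contains the $KL$ independent entries of $AB$. This proves part 1.

For part 2, set the masks to zero. Let the first column of $A$ and the first row of $B$ be random nonzero vectors, with all other entries zero. Then $AB\ne0$, and each response is nonzero with probability at most $\theta/((1-q^{-K})(1-q^{-L}))$. Some input therefore has at most the stated number of nonzero responses, and decoding fails when these are erased. ∎

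### B. Definition of FT Codes

Until Section V we consider a batch of $J$ outer products. The user holds blocks $A_k^{(i)}$ and $B_\ell^{(i)}$, for $i\in[1:J]$, $k\in[1:K]$ and $\ell\in[1:L]$, and wants the $D=JKL$ products $A_k^{(i)}B_\ell^{(i)}$. Definition III.1 applies with these products in place of the blocks of $AB$.

**Definition III.2.** An *FT code* consists of:

- integers $b$ and $P$ as in Section II, satisfying (2) and
$$N=e^2P\ge Q^2(K+L),\tag{5}$$
which in particular ensures $P\ge Q$;
- *vectors* $u_{i,k}\in U_i$ and $v_{i,\ell}\in V_i$, for $i\in[1:J]$, $k\in[1:K]$, $\ell\in[1:L]$;
- *multipliers* $\alpha_i,\beta_i\in(\mathbb K^\times)^P$, for $i\in[0:J]$;
- $\mathbb F$-linear *functionals* $\phi_{p,\nu},\psi_{p,\nu}:\mathbb K\to\mathbb F$, for $p\in[1:P]$ and $\nu\in[1:e^2]$.

The workers are the $N$ pairs $(p,\nu)$. Borrowing a term from [1], we call the workers with a given $p$ a *hypernode*. Let $(u_{0,t})_t=(v_{0,t})_t$ be a basis of $C$ over $\mathbb F$. The user proceeds as follows.

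1. Draw masks $A_t^{(0)}$ and $B_t^{(0)}$ over $\mathbb F$, one pair for each basis vector.
2. For each $p$, form the matrices over $\mathbb K$
$$F(p)=\sum_{i=0}^J\alpha_i(p)\sum_ku_{i,k}(p)A_k^{(i)},\qquad G(p)=\sum_{i=0}^J\beta_i(p)\sum_\ell v_{i,\ell}(p)B_\ell^{(i)}.$$
3. Send $\phi_{p,\nu}(F(p))$ and $\psi_{p,\nu}(G(p))$ to worker $(p,\nu)$, applying the functionals entrywise.

This is a linear scheme over $\mathbb F$. The field $\mathbb K$ serves only to describe its coefficients.

### C. Decodability and $T$-Security of FT Codes

A *message* is a tuple $Z=(Z_1,\dots,Z_J)$ of matrices in $\mathbb F^{K\times L}$. Define
$$c(Z)=\sum_{i=1}^J\sum_{k,\ell}Z_{i,k,\ell}\,(\alpha_i\star u_{i,k})\otimes(\beta_i\star v_{i,\ell})\in\mathbb T^P.$$
The *interference space* is
$$\mathcal I=\operatorname{span}_{\mathbb F}\{(\alpha_i\star u)\otimes(\beta_{i'}\star v):(i,i')\in\Omega,\ u\in U_i,\ v\in V_{i'}\}.$$
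It depends on the multipliers, but not on the vectors or functionals.

Let $\pi:\mathbb T^P\to\mathbb F^N$ be the linear map whose coordinate $(p,\nu)$ applies $\phi_{p,\nu}\otimes\psi_{p,\nu}$ to coordinate $p$. For a set $W$ of workers, define the subspace
$$\mathcal Z(W)=\{Z:\pi(c(Z)+\iota)\text{ vanishes on $W$ for some }\iota\in\mathcal I\}.$$

**Theorem III.2.** *Every FT code has the following properties.*

1. *It is $T_0$-secure, where $T_0\ge N/\sqrt Q$.*
2. *We have $\dim_{\mathbb F}\mathcal I\le\delta N$.*
3. *All $D$ products are linear combinations of the responses from $W$ and of $\dim\mathcal Z(W)$ of the products themselves. In particular, the code is decodable from $W$ if $\mathcal Z(W)=0$.*

*Proof.* Any $T_0$ workers lie in at most $T_0$ hypernodes. Each entry of $F$ is masked by $\alpha_0$ times an independent random word of $C$, and each entry of $G$ likewise with $\beta_0$. By Proposition II.3, the pairs $(F(p),G(p))$ at these hypernodes are jointly uniform for every input. This proves part 1.

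The projection of $\mathcal I$ to a good component has $\mathbb F$-dimension at most $P$, and every component has $\mathbb F$-dimension $eP$. Proposition II.4 gives $\dim\mathcal I\le eP+8\delta N/9\le\delta N$.

For part 3, fix an entry position, and let $Z$ list the entries of the $D$ products in that position. The corresponding entries of the responses form the vector $\pi(c(Z)+\iota)$ for some $\iota\in\mathcal I$. Choose $\dim\mathcal Z(W)$ message coordinates onto which $\mathcal Z(W)$ projects injectively. Consider the linear map sending $(Z,\iota)$ to these coordinates of $Z$ together with $\pi(c(Z)+\iota)|_W$. Every element of its kernel has $Z=0$, so $Z$ is a linear function of its value. ∎

## IV. Robustness of FT Codes Against Stragglers

We now choose the vectors, multipliers and functionals at random. Call a message *large* if some $Z_i$ has rank at least $r_0$, and *small* if it is nonzero and not large. Large messages behave as they would in a random linear code. Small messages do not, but there are few of them.

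### A. Large Messages

**Lemma IV.1.** *With probability at least $0.99$, we have $|\ker\pi|\le q^{\delta N}$.*

*Proof.* View an element of $\mathbb T$ as an $e\times e$ matrix over $\mathbb F$. If it has rank $r$, a random $\phi\otimes\psi$ sends it to zero with probability
$$q^{-1}\big(1+(q-1)q^{-r}\big).\tag{6}$$
Separating the cases $r\le w$ and $r>w$, the expected size of the kernel at one hypernode is at most
$$q^{2ew}+(1+q^{-w})^{e^2}\le q^{3ew}.$$
The hypernodes are independent, so $\mathbb E|\ker\pi|\le q^{3ewP}$. Since $\delta N\ge9ewP$, Markov's inequality finishes the proof. ∎

**Lemma IV.2.** *Fix the multipliers and functionals, with $|\ker\pi|\le q^{\delta N}$. Let $Z^1,\dots,Z^n$ be messages satisfying one of the following conditions:*

- *$n=1$ and $Z^1$ is large;*
- *for some $i$, every nontrivial linear combination of $Z_i^1,\dots,Z_i^n$ has rank greater than $n^3r_0^2$.*

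*Then, for any $z^1,\dots,z^n\in\mathbb F^N$,*
$$\Pr\big[z^m\in\pi(c(Z^m)+\mathcal I)\text{ for all }m\big]\le q^{-(1-3\delta)nN}.$$

*Proof.* Let $E_m$ be the $nr_0\times nr_0$ matrix whose $m$-th diagonal $r_0\times r_0$ block is the identity and whose other entries vanish. We claim that for some $i$ there are $\Gamma\in\mathbb F^{K\times nr_0}$ and $\Gamma'\in\mathbb F^{L\times nr_0}$ with
$$\Gamma^{\mathsf T}Z_i^m\Gamma'=E_m\qquad\text{for all }m.$$
In the first case this is immediate. In the second, the left sides define a bilinear map of $(\Gamma,\Gamma')$ into a space of dimension $n^3r_0^2$. Composing it with a nonzero functional gives a form whose matrix contains a nontrivial combination of the $Z_i^m$ as a block. The map is therefore surjective by Lemma II.1.

The tuple $(c(Z^m))_m$ is a bilinear function of the two families of vectors. Precompose it with the substitution
$$u_{i,k}=\sum_t\Gamma_{k,t}u_t,\qquad v_{i,\ell}=\sum_t\Gamma'_{\ell,t}v_t,\qquad u_t\in U_i,\ v_t\in V_i,$$
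setting the vectors with other batch indices to zero. Up to multiplication by the unit $\alpha_i\otimes\beta_i$ of $\mathbb T^P$, the result consists of $n$ independent sums of $r_0$ terms $u_t\otimes v_t$. By Lemma II.1 and Proposition II.5, each value of the original tuple has probability at most $q^{-(1-\delta)nN}$.

The event in the statement confines each $c(Z^m)$ to a fixed set of size at most $|\mathcal I|\,|\ker\pi|\le q^{2\delta N}$. The bound follows. ∎

### B. Small Messages

By (4), (5) and $Je^2\le\sqrt Q$, the number of small messages is at most
$$q^{Jr_0(K+L)}\le q^{Je^2N/Q}\le q^{T_0}\le q^P.\tag{7}$$
Hence there are at most $q^{2\delta N}$ pairs $(Z,\iota)$ with $Z$ small and $\iota\in\mathcal I$.

**Lemma IV.3.** *With probability at least $0.97$, every word $\pi(c(Z)+\iota)$ with $Z$ small and $\iota\in\mathcal I$ has weight greater than $(\theta-2\sqrt{\delta\ln q})N$.*

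*Proof.* Fix a good residue $j$. We reveal the random data in three steps, each of which fails with probability less than $0.01$.

*The vectors.* For each small $Z$, choose $i$ with $Z_i\ne0$ and put
$$y_Z=\sum_{k,\ell}Z_{i,k,\ell}\,u_{i,k}\star v_{i,\ell}^{[j]}.$$
Since $U_i$ and $V_i$ contain $C$, the entries of the vectors on any $T_0$ coordinates are independent and uniform. By the Schwartz–Zippel lemma, $y_Z$ has at least $T_0$ zeros with probability at most
$$\binom P{T_0}(2/Q)^{T_0}\le(12\lambda/Q)^{T_0}\le Q^{-T_0/2}.$$
By (7), we may assume that every $y_Z$ has fewer than $T_0$ zeros.

*The multipliers.* Component $j$ of $c(Z)+\iota$ has the form
$$\sum_{i,i'=0}^J\alpha_i\star\beta_{i'}^{[j]}\star y_{i,i'}.\tag{8}$$
Here the $y_{i,i}$ with $i\ge1$ are determined by $Z$ and include $y_Z$, while $y_{i,i'}\in U_i\star V_{i'}^{[j]}$ for $(i,i')\in\Omega$. The set of all such arrays $(y_{i,i'})$ does not depend on the multipliers. Since $j$ is good, its size is at most $q^PQ^{P/e}=q^{2P}$.

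Fix an array. At each $p$ with $y_Z(p)\ne0$, expression (8) is a nonzero quadratic polynomial in independent uniform elements of $\mathbb K^\times$. It vanishes with probability at most $2/(Q-1)\le Q^{-1/2}$, independently over $p$. The probability of at least $8P/e$ such zeros is at most $2^PQ^{-4P/e}\le q^{-3P}$. By a union bound, we may assume that every $c(Z)+\iota$ vanishes at fewer than $T_0+8P/e\le\delta P$ hypernodes.

*The functionals.* Fix one of the at most $q^{2\delta N}$ elements $c(Z)+\iota$. The coordinates of its image under $\pi$ are independent. By (6), at least $(1-\delta)N$ of them are each nonzero with probability at least $\theta$. By Hoeffding's inequality, the weight is at most $(\theta-\delta-\sqrt{2\delta\ln q})N$ with probability at most $q^{-4\delta N}$. A union bound completes the proof, because (2) implies $\delta+\sqrt{2\delta\ln q}\le2\sqrt{\delta\ln q}$. ∎

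### C. Combining Security and Robustness

Put
$$\gamma=20\delta\ln q\ge13\delta,\qquad n=\lceil1/\delta\rceil,\qquad\Lambda=J(n^3r_0^2+n).$$
None of these depends on $K$, $L$ or $N$.

**Theorem IV.4.** *Fix a real number $\sigma\ge0$ and an integer $s\le N$. A random FT code is $T_0$-secure, and with probability at least $0.9$ it has all the following properties.*

1. *If $\sigma\le\theta-2\sqrt{\delta\ln q}$ and $D\le(1-H_q(\sigma)-4\delta)N$, it is robust against $\lfloor\sigma N\rfloor$ stragglers.*
2. *If $s\ge D+\gamma N$, it is decodable from all but a fraction $q^{-\delta N}$ of the sets of $s$ workers.*
3. *If $s\ge D+\gamma N$, then $\dim\mathcal Z(W)\le\Lambda(K+L)$ for every set $W$ of $s$ workers.*

*Proof.* Security is given by Theorem III.2. The conclusions of Lemmas IV.1 and IV.3 fail with total probability at most $0.04$. We exclude three further events, each of probability less than $0.01$ conditional on any multipliers and functionals with $|\ker\pi|\le q^{\delta N}$.

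For part 1, a failure gives a nonzero message $Z$ such that $\pi(c(Z)+\mathcal I)$ contains a word of weight at most $\sigma N$. Lemma IV.3 rules out small $Z$. By Lemma IV.2, the probability that this happens for some large $Z$ is at most
$$q^{D+H_q(\sigma)N-(1-3\delta)N}\le q^{-\delta N}.$$

For part 2, exactly $q^{N-s}$ words vanish on a given set $W$ of size $s$. The probability that $\mathcal Z(W)$ contains a large message is thus at most
$$q^{D+N-s-(1-3\delta)N}\le q^{-10\delta N}.\tag{9}$$
By Markov's inequality, the fraction of such sets is at most $q^{-2\delta N}$, except with probability $q^{-8\delta N}$.

By (2), each of the at most $q^{2\delta N}$ words in Lemma IV.3 has weight at least $N/5$. A random $W$ avoids its support with probability at most $(4/5)^s\le\exp(-\gamma N/5)=q^{-4\delta N}$. The total fraction of sets with $\mathcal Z(W)\ne0$ is therefore at most $2q^{-2\delta N}\le q^{-\delta N}$.

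For part 3, suppose that $\dim\mathcal Z(W)>\Lambda(K+L)$. For some $i$, the space $\{Z_i:Z\in\mathcal Z(W)\}$ has dimension at least $n^3r_0^2(K+L)+n$. Choose $n$ of its elements successively, each at rank distance greater than $n^3r_0^2$ from the span of the preceding ones. This is possible because each step excludes at most $q^{n-1+n^3r_0^2(K+L)}$ matrices. So $\mathcal Z(W)$ contains messages $Z^1,\dots,Z^n$ satisfying the second condition of Lemma IV.2. Counting as in (9), the probability that this occurs for some $W$ is at most $2^Nq^{-10\delta nN}\le q^{-9N}$. ∎

## V. The Number of Worker Nodes for the Grid Partition

### A. Reduction to a Batch

The next lemma is the theorem of Brockett and Dobkin [23] in the form we need. Since the field matters here, Appendix B gives a proof with integer coefficients.

**Lemma V.1.** *For every $M\ge1$ and $\eta>0$ there are integers $k_0$ and $J\le(1+\eta)k_0^2$, and a bilinear algorithm with integer coefficients that multiplies a $k_0\times M$ block matrix by an $M\times k_0$ block matrix using $J$ block products.*

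After padding with zeros, divide the block rows of $A$ into $K'=\lceil K/k_0\rceil$ groups of size $k_0$, and the block columns of $B$ into $L'=\lceil L/k_0\rceil$ such groups. Let $A_k^{(i)}$ be the left factor of the $i$-th product of the algorithm, evaluated on the $k$-th group of rows. Define $B_\ell^{(i)}$ in the same way from the right factors. Every block of $AB$ is then a linear combination of the products $A_k^{(i)}B_\ell^{(i)}$. We have obtained a batch with
$$D=JK'L'\le(1+\eta)(K+k_0)(L+k_0).\tag{10}$$

### B. The Main Theorem

**Theorem V.2.** *Fix a prime power $q$, an integer $M\ge1$ and $0<\varepsilon<1/4$. There are $\tau>0$ and $K_0$ such that, for all $K,L\ge K_0$ and $N\ge KL/(1-\varepsilon)$, some linear scheme over $\mathbb F_q$ with $N$ workers has the following properties, where $s=\lceil KL+\varepsilon N\rceil$.*

1. *It is $\lfloor\tau N\rfloor$-secure.*
2. *It is robust against $\lfloor\sigma N\rfloor$ stragglers whenever $0\le\sigma\le\theta-\varepsilon$ and $KL/N\le1-H_q(\sigma)-\varepsilon$.*
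3. *It is decodable from all but a fraction $q^{-\tau N}$ of the sets of $s$ workers.*
4. *From any $s$ responses, the user recovers $AB$ after computing at most $(K+L)/\tau$ block products locally.*

*Proof.* Apply Lemma V.1 with $\eta=\varepsilon/8$. This fixes $k_0$ and $J$. Next choose $b$ so large that (2) holds and both $\gamma$ and $2\sqrt{\delta\ln q}$ are at most $\varepsilon/4$. This fixes $e$, $Q$ and $\Lambda$.

We use an FT code for the above batch on $N'=e^2\lfloor N/e^2\rfloor$ workers and leave the others idle. Let $\sigma$ be the largest number allowed in part 2, and put $\sigma'=\sigma N/N'$ and $s'=s-e^2\le N'$.

As $K_0\to\infty$, we have $N'/N\to1$ and $N'/(K+L)\to\infty$, uniformly in $K$, $L$ and $N$. By (10) and the uniform continuity of $H_q$, a sufficiently large $K_0$ therefore ensures
$$N'\ge Q^2(K'+L'),\qquad D\le KL+\varepsilon N/4,\qquad\sigma'\le\theta-\varepsilon/4,$$
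$$(1-H_q(\sigma')-4\delta)N'\ge(1-H_q(\sigma)-\varepsilon/2)N\ge D,\qquad s'\ge D+\gamma N'.$$
Choose a code given by Theorem IV.4 for $\sigma'$ and $s'$.

Every set of $s$ workers contains at least $s'$ active workers. If the set is random, a random $s'$-subset of its active workers is uniform among all such subsets. The four assertions now follow from Theorems III.2 and IV.4, with $\tau=\min\{1/(2\sqrt Q),\ \delta/2,\ 1/\Lambda\}$. ∎

By Proposition III.1, the constant $\theta$ in part 2 cannot be increased, and $KL$ in part 3 cannot be decreased. The trade-off in part 2 is the Gilbert–Varshamov bound, which we do not claim to be optimal. Part 4 shows that $KL+\varepsilon N$ responses suffice even in the worst case if the user performs a vanishing fraction of the multiplications.

**Corollary V.3.** *Fix $q$ and $M$, and let $K,L\to\infty$.*

1. *We have $N_q(K,M,L,T,S)=(1+o(1))KL$ if and only if $T+S=o(KL)$.*
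2. *Suppose that $T=o(KL)$ and that workers fail independently with a fixed probability $\rho<1$. Then $(1+o(1))KL/(1-\rho)$ workers are necessary and sufficient for a $T$-secure linear scheme to be decodable with probability tending to one.*

*Proof.* Proposition III.1 gives $N_q\ge KL+2T+S$. For the upper bound, fix $\varepsilon$ and choose $0<\sigma\le\theta-\varepsilon$ with $H_q(\sigma)\le\varepsilon$. Apply Theorem V.2 with $N=\lceil KL/(1-2\varepsilon)\rceil$. Eventually $T\le\tau N$ and $S\le\sigma N$. Letting $\varepsilon\to0$ proves part 1.

In part 2, at least $KL$ workers must respond, so necessity follows from the law of large numbers. For sufficiency, take $\varepsilon$ small and $N=\lceil KL/(1-\rho-2\varepsilon)\rceil$. With probability tending to one, at least $s$ workers respond. Given its size, the responding set is uniform, so part 3 of the theorem applies. ∎

For the outer product partition the error term is easily made explicit.

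**Corollary V.4.** *Fix $q$ and put $x=\min\{K,L,KL/(T+S+1)\}$. As $x\to\infty$,*
$$N_q(K,1,L,T,S)\le KL\Big(1+O\Big(\frac{\log\log x}{\sqrt{\log x}}\Big)\Big).$$

*Proof.* Take $J=1$ and the largest even $b$ with $2q^{2b^2}\le x$. Then $2Q^2\le x$ and $\delta=O(\log\log x/\sqrt{\log x})$. Let $N$ be the least multiple of $e^2$ with $KL\le(1-H_q(1/x)-4\delta)N$. This $N$ satisfies the stated bound. Condition (5) holds because $KL\ge x(K+L)/2$. Finally, $T$ and $S$ are at most $N/x\le T_0$, so we may apply Theorem IV.4 with $\sigma=1/x$. ∎

## VI. Comparison with Other Codes

The table compares worker counts for $T\ge2$ and $S=0$, with $M$ fixed and $K,L\to\infty$. Here $R\ge KL$ is the number of multiplications in a bilinear algorithm for the block product.

| Scheme | Partition | Field size | Workers |
|---|---|---|---|
| Degree tables [4]–[7] | $M=1$ | unbounded | $(1+o(1))KL$ for $T=o(KL)$ |
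| Cartesian [11] | $M=1$ | unbounded | $(K+T)(L+T)$ |
| MP and GGASP [1] | grid | unbounded | at least $KML$ |
| Entangled [9] | grid | unbounded | $2R+2T-1$ |
| FT codes | grid | any fixed $q$ | $(1+o(1))KL$ for $T=o(KL)$ |

The Cartesian construction can be adapted to a small field by adding masks. Even then, it has $N\sim KL$ only if $T=o(\min(K,L))$, which forces $T=o(\sqrt N)$. FT codes extend this to the full range $T=o(N)$. In the normalization of [1], their rate $KML/N$ tends to the optimal value $M$, while the rates of MP and GGASP codes are at most one.

This comparison is asymptotic. Our $K_0$ is enormous and our $\tau$ is tiny, so FT codes as analyzed here do not compete with the other codes at practical sizes.

## VII. Computational Complexity

An FT code is sampled once, independently of the data. Every sample is perfectly secure, and only decodability depends on the random choice. The code uses $e\dim C\le e(d+1)\le2eT_0$ masks per input.

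For fixed $q$, $M$ and $\varepsilon$, encoding takes $O(N^2)$ additions and scalar multiplications of blocks. Given the responding set, Gaussian elimination finds the decoding coefficients with $O(N^3)$ field operations. Applying them takes another $O(N^2)$ block operations. For a given partition, the user's work is therefore linear in the sizes of $A$, $B$ and $AB$, apart from the local products in part 4 of Theorem V.2.

## VIII. Conclusion and Future Work

For every fixed $M$ and every finite field, perfect security against $o(KL)$ colluders and robustness against $o(KL)$ stragglers cost only $o(KL)$ workers beyond the number of output blocks. The same level of security is asymptotically free under independent worker failures.

Three questions remain open. First, our overhead decreases only polylogarithmically in $KL/T$, whereas over large fields it decreases polynomially [7]. We do not know whether this difference is inherent. Second, an explicit construction with fast decoding would be desirable. Third, our results do not cover $M$ comparable to $K$ and $L$. In that regime one may ask whether the number of workers can be made asymptotic to the tensor rank of the block product.

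## Appendix

### A. Proof of Lemma II.2

Put $r=\sqrt Q$. Garcia and Stichtenoth [25] study the tower $\mathcal T_m=\mathbb K(x_1,\dots,x_m)$ defined by
$$x_{i+1}^r+x_{i+1}=\frac{x_i^r}{x_i^{r-1}+1}.$$
Each step is Galois of degree $r$, the genus of $\mathcal T_m$ is at most $r^m$, and $r^2-r$ rational places of $\mathcal T_1$ split completely throughout the tower. To reach every length $P$ we use intermediate fields, as in [26].

The Galois group of each step has prime power order. Hence, for every power $a$ of the characteristic, there is a field $\mathcal T_1\subseteq\mathcal F\subseteq\mathcal T_m$, for some $m$, with $[\mathcal F:\mathcal T_1]=a$. It has at least $(r^2-r)a$ rational places. The Hurwitz formula gives $(g-1)r^{m-1}/a<r^m$, so $g\le ra$.

Take the least such $a$ with $(r^2-r)a>P$. Since $P\ge r^2$, we have $a>1$, and minimality gives $(r^2-r)a\le qP$. Therefore $g\le qP/(r-1)\le2qP/r$. ∎

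### B. Proof of Lemma V.1

We aggregate several products into one and remove the cross terms, in the manner of Pan [27]. First let $M=2$ and $k_0=t^m$. Index rows and columns by words of length $m$ over an alphabet of size $t$. Write $a,a'$ for the two columns of the left matrix and $b,b'$ for the two rows of the right matrix.

For a word $z$ of length $2m$ and $i\in\mathbb Z/2m$, let $z_i$ be the cyclic subword of length $m$ starting at position $i$. We must compute
$$a(z_0)b(z_m)+a'(z_0)b'(z_m)\tag{11}$$
for every $z$. Consider the two products
$$\Pi(z)=\Big(a(z_0)-\sum_{i\ne0}a'(z_i)\Big)\Big(b(z_m)+\sum_{i\ne0}b'(z_{i+m})\Big),$$
$$\Pi'(z)=\Big(\sum_ia'(z_i)\Big)\Big(\sum_ib'(z_{i+m})\Big).$$

In the expansion of $\Pi(z)+\Pi'(z)$, the terms pairing $z_i$ with its complementary subword $z_{i+m}$ add up to (11). Each of the other terms, of which there are at most $8m^2$, pairs two overlapping subwords. It therefore ignores at least one position of $z$, and accounts for at most $t^{2m-1}$ distinct products as $z$ varies. We compute these products separately and subtract them.

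The product $\Pi'(z)$ is invariant under rotation of $z$. At most $2mt^m$ words are fixed by a nontrivial rotation, so there are at most $t^{2m}/(2m)+2mt^m$ rotation classes. The total number of products is thus at most
$$k_0^2\Big(1+\frac1{2m}+\frac{2m}{t^m}+\frac{8m^2}t\Big).$$
Choosing first $m$ and then $t$ large makes the factor in parentheses arbitrarily close to one.

For general $M$, pad the inner dimension to $2^r$ and take the $r$-th tensor power of an algorithm for $M=2$ whose factor is at most $(1+\eta)^{1/r}$. ∎
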